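# An exactly conserving, non-negative charge density at every order of the *GW* approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a sequence of $GW$ density matrices $\gamma_1,\gamma_2,\dots$ for semiconductors and insulators. Each is obtained from a fixed number of operations of the space-time method, without iterating to self-consistency. At any interaction strength, each contains exactly the right number of electrons, has occupations between zero and one, and is size consistent. The $k$-th member reproduces the self-consistent density matrix through order $k$ in the self-energy. The one-shot schemes in use are correct to first order only, and each lacks at least one of the three exact properties. We prove that this loss is unavoidable if a scheme uses only the matrices $G_0$ and $\Sigma$. Our construction rests on a frequency-free form of the $GW_0$ equations.

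## I. Introduction

Hedin's $GW$ approximation [1] is the standard route to the quasi-particle energies of semiconductors. Because it yields a Green's function, it also yields ground-state properties, of which the charge density is the simplest. An approximate density should meet three requirements. It should integrate to the number of electrons. It should come from a density matrix with eigenvalues between zero and one, and so be non-negative. It should also be size consistent, so that parts of a system that do not interact leave each other unchanged.

Rieger and Godby [2] computed the $GW$ density of silicon and germanium with the space-time method [3]. They solved the Dyson equation with the one-shot self-energy and a self-consistent Hartree potential. They found an excess charge of 0.3% and 0.05%, which they removed by rescaling. The violation is a real defect of the one-shot approximation [4], and reaches 6% in the dilute electron gas [5]. Rescaling, or tuning the chemical potential, repairs the total charge at the price of size consistency. Conservation is guaranteed in fully self-consistent $GW$ [6] and in $GW_0$, where $W$ is held fixed [5,7], but these proofs apply only to the converged solution.

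The best available alternative is to linearise the Dyson equation [8]. This conserves charge exactly. It has been implemented for solids [9] and recently improved by relaxing the static part of the self-energy [10]. Its occupations were found to be admissible in seven crystals [9], but nothing guarantees this, and below we give a system in which its density is negative. Like the method of Ref. [2], it agrees with the self-consistent result only to first order.

In this paper we show that all three requirements can be met at once, in closed form and to any prescribed order. We also show that no manipulation of $G_0$ and the one-shot self-energy alone can achieve this, even at first order.

Several ingredients are borrowed. The algebra we use is that of free semicircular variables [11], whose link to non-crossing diagrams is well known [12]. Keeping positivity by truncating amplitudes instead of their squares is the idea of Ref. [13]. Our normalisation resembles the rounding of matrices to prescribed row and column sums [14], and our norm is of the type introduced by Buchholz [15]. To our knowledge the static equation (2.5), the density matrices derived from it and the impossibility theorem are new. The results are analytical, and we work in atomic units.

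## II. Theory

We consider a spin-unpolarised insulator in a finite basis of real orbitals, such as the real combinations of plane waves in a periodic supercell. Matrices refer to one spin direction, so that $\rho(\mathbf r)=2\gamma(\mathbf r,\mathbf r)$.

The mean-field Hamiltonian $h$ is real and contains the exchange-correlation potential $V_{xc}$. It has occupied levels $\epsilon_i$, empty levels $\epsilon_a$ and a gap $E_g>0$ centred at zero energy. Its occupied and empty projectors are $P$ and $Q=1-P$, and $G_0(z)=(z-h)^{-1}$. The Hartree and exchange potentials $V_H[X]$ and $\Sigma_x[X]$ are linear in the density matrix $X$, and $\mathrm{Tr}\,XV_H[X]\ge0$.

In a finite basis the screened interaction of the random-phase approximation (RPA) has the exact form

$$W(\mathbf r,\mathbf r';i\nu)=v(\mathbf r,\mathbf r')-\sum_s u_s(\mathbf r)u_s(\mathbf r')\frac{2\Omega_s}{\nu^2+\Omega_s^2},\tag{2.1}$$

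with finitely many real modes $u_s$ and frequencies $\Omega_s>0$. We also write $u_s$ for the matrix of $u_s(\mathbf r)$. The modes appear in the derivation but need never be computed. The correlation self-energy is

$$\Sigma_c(i\omega)=\sum_s\int\frac{d\nu}{2\pi}\frac{2\Omega_s}{\nu^2+\Omega_s^2}\,u_sG(i\omega+i\nu)u_s=\sum_su_s\left[G^<(i\omega+\Omega_s)+G^>(i\omega-\Omega_s)\right]u_s,\tag{2.2}$$

where $G^<$ and $G^>$ collect the poles of $G$ at negative and positive energies. Self-consistency means

$$G^{-1}(z)=z-h-V_H[\gamma-P]-\lambda\left(\Sigma_x[\gamma]+\Sigma_c(z)-V_{xc}\right),\qquad \gamma=P+\int\frac{d\omega}{2\pi}\left[G-G_0\right](i\omega).\tag{2.3}$$

The parameter $\lambda=g^2$ counts powers of $\Sigma-V_{xc}$, and its physical value is one. It does not multiply the Hartree term, so Hartree screening is kept in full at every order.

With $W$ fixed these are the $GW_0$ equations. With $W$ recomputed from $G$ they are the fully self-consistent ones. In both cases there is a unique solution near $G_0$ for small $\lambda$, and it is analytic in $\lambda$ (see the appendix, and Ref. [16] for $GW_0$ in the continuum).

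Our first step is to remove the frequency from the $GW_0$ equations. A *word* $w=s_1\dots s_n$ is a sequence of mode labels. It has length $|w|=n$, reverse $\bar w$ and energy $\Omega_w=\Omega_{s_1}+\dots+\Omega_{s_n}$. The empty word is $\emptyset$. An *array* $a$ assigns a matrix $a_w$ to each word, with finitely many non-zero. We define

$$(ab)_w=\sum_{w=w'w''}\sum_q a_{w'q}\,b_{\bar qw''},\qquad (a^\dagger)_w=(a_{\bar w})^\dagger,\qquad \langle a\rangle=a_\emptyset,\qquad(\mathcal Na)_w=\Omega_wa_w,\tag{2.4}$$

where $q$ runs over all words. The product is associative, as shown in the appendix. Ordinary matrices are arrays supported on $\emptyset$, and $u$ denotes the array with entries $u_s$ on the one-letter words.

We seek a power series in $g$ of arrays, $\Pi=P+D$ with $D=\sum_{n\ge1}g^nD_n$, such that

$$\Pi^2=\Pi=\Pi^\dagger,\qquad[\Pi,\;h+f+\mathcal N\Pi]=0,\tag{2.5}$$

where

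$$f=gu+V_H[\langle D\rangle]+g^2\left(\Sigma_x[\langle\Pi\rangle]-V_{xc}\right).$$

The diagonal blocks of the first equation and the empty-occupied block of the second read

$$PDP=-PD^2P,\qquad QDQ=QD^2Q,\tag{2.6}$$

$$(\epsilon_a-\epsilon_i+\Omega_w)(D_w)_{ai}=\left([D,f+\mathcal ND]-f\right)_{w,ai}.\tag{2.7}$$

The remaining block follows from $D=D^\dagger$.

At order $n$ the right-hand sides contain only lower orders, except for the term $V_H[\langle D_n\rangle]$ at $w=\emptyset$. The diagonal blocks of $\langle D_n\rangle$ are known from Eq. (2.6). For its off-diagonal part $X$ we must invert

$$(\mathcal LX)_{ai}=(\epsilon_a-\epsilon_i)X_{ai}+V_H[X]_{ai}.\tag{2.8}$$

This is static RPA screening. It is always invertible, since $\mathrm{Tr}\,X\mathcal LX\ge E_g\mathrm{Tr}\,X^2$. Equations (2.6) and (2.7) are therefore an explicit recursion. By induction, $D_n$ is supported on words with $|w|\le n$ and $|w|\equiv n \pmod 2$.

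**Proposition.** *The series so defined satisfies Eq. (2.5), and $\langle\Pi\rangle$ is the Taylor series in $\lambda$ of the $GW_0$ density matrix.*

The proof is in the appendix. The $GW_0$ density matrix is thus the mean of a projector.

Truncating $\langle\Pi\rangle$ directly would spoil positivity. We instead truncate the reflection that exchanges $P$ and $\Pi$ (cf. Ref. [17]),

$$U=(\Pi-Q)(1-D^2)^{-1/2}=\sum_{n\ge0}g^nU_n.\tag{2.9}$$

Here $D^2$ commutes with $P$ and $\Pi$. Moreover $(\Pi-Q)^2=1-D^2$ and $(\Pi-Q)P=\Pi(\Pi-Q)$. Hence

$$U=U^\dagger,\qquad U^2=1,\qquad UPU=\Pi.$$

The $U_n$ obey the same support rule as the $D_n$. For $k\ge1$ we put

$$U^{(k)}_w=\sum_{n\le 2k-|w|}g^n(U_n)_w,\qquad\Lambda_k(X)=\langle U^{(k)}XU^{(k)}\rangle=\sum_wU^{(k)}_wX\,U^{(k)\dagger}_w.\tag{2.10}$$

The last form uses $U^{(k)}_{\bar w}=U^{(k)\dagger}_w$. Finally we normalise:

$$M=\Lambda_k(1),\qquad Y=[\max(1,M)]^{-1/2},\qquad T(X)=Y\Lambda_k(YXY)Y,\qquad R=1-T(1),$$

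$$\boxed{\;\gamma_k=T(P)+R^{1/2}PR^{1/2}.\;}\tag{2.11}$$

The maximum is applied to the eigenvalues of $M$. The map $T$ moves charge between orbitals, $Y$ prevents it from moving more than is available, and the last term leaves the remainder in place. Neither a shift of the Fermi level nor a rescaling of the density is needed.

## III. Results

Our main result is the following. Norms of matrices are operator norms.

**Theorem 1.** *Let $W$ be any interaction of the form (2.1). For every $k\ge1$ and every $\lambda\ge0$, the matrix $\gamma_k$ is well defined and has these properties:*

*(a) $\mathrm{Tr}\,\gamma_k=\mathrm{Tr}\,P$.*

*(b) $0\le\gamma_k\le1$.*

*(c) For non-interacting fragments, $\gamma_k$ is the direct sum of the $\gamma_k$ of the fragments. It depends continuously on $h$, $V_{xc}$, $v$, $u_s$ and $\Omega_s$.*

*Furthermore:*

*(d) There are constants $\lambda_0>0$ and $C$ such that, for $\lambda\le\lambda_0$, the Taylor series of the $GW_0$ density matrix converges and its sum $\gamma(\lambda)$ satisfies*

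$$\|\gamma_k-\gamma(\lambda)\|\le C\,(\lambda/\lambda_0)^{k+1}\quad\text{for all }k.\tag{3.1}$$

*The constants depend only on $E_g$, the extreme mode frequencies $\Omega_{\min}$ and $\Omega_{\max}$, $\|\sum_su_s^2\|$, $\|V_{xc}\|$, and the norms of the linear maps $V_H$, $\Sigma_x$ and $\mathcal L^{-1}$. The numbers of electrons and modes do not otherwise enter.*

*Proof of (a)–(c).* By Eq. (2.10), $\Lambda_k$ and $T$ map positive matrices to positive matrices. Since $Y^2\le1$,

$$T(1)=Y\Lambda_k(Y^2)Y\le YMY\le1.$$

Thus $R\ge0$ and $\gamma_k\ge0$. From $T(1)+R=1$ we obtain $1-\gamma_k=T(Q)+R^{1/2}QR^{1/2}\ge0$. This proves (b).

Replacing $w$ by $\bar w$ in Eq. (2.10) shows that $\mathrm{Tr}\,X'\Lambda_k(X)=\mathrm{Tr}\,X\Lambda_k(X')$. The same identity then holds for $T$. Therefore

$$\mathrm{Tr}\,\gamma_k=\mathrm{Tr}\,P\,T(1)+\mathrm{Tr}\,PR=\mathrm{Tr}\,P,$$

which is (a).

For non-interacting fragments, $h$ is block diagonal, $V_H$ and $\Sigma_x$ act on each block separately, and each mode lives on one fragment. By induction every array is block diagonal, and each block involves only words in its own modes. The matrix functions in Eq. (2.11) act block by block. All the operations are continuous while the gap is open. This proves (c). ∎

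Part (d) is proved in the appendix. By Coleman's theorem [18], (a) and (b) say that $\gamma_k$ is the density matrix of an ensemble with exactly the right number of electrons.

Since $W$ is arbitrary in Theorem 1, we can also reach the fully self-consistent density. By one *cycle* we mean the following: compute $W$ and $\Sigma$ from the current $G$, then solve Eq. (2.3) with this $\Sigma$ frozen and the Hartree potential self-consistent. The first cycle is the calculation of Ref. [2] without its shift and rescaling.

**Corollary.** *Let $W$ be the RPA interaction of the Green's function obtained after $k-1$ cycles. Then $\gamma_k$ has properties (a)–(c), and differs from the fully self-consistent $GW$ density matrix by $O(\lambda^{k+1})$ as $\lambda\to0$.*

The intermediate Green's functions need not conserve charge. The proof is again in the appendix.

To evaluate $\gamma_k$ without the modes, write each denominator in Eq. (2.7) as

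$$(\epsilon_a-\epsilon_i+\Omega_w)^{-1}=\int_0^\infty d\tau\,e^{-\tau(\epsilon_a-\epsilon_i+\Omega_w)}.$$

The product (2.4) pairs mode labels only in nested fashion, so no two pairs cross. An innermost pair encloses an ordinary matrix $X$ and gives

$$\sum_s\Omega_s^p\,e^{-\Omega_s\tau}u_s(\mathbf r)X(\mathbf r,\mathbf r')u_s(\mathbf r')=X(\mathbf r,\mathbf r')\,(-\partial_\tau)^p\,\widetilde W(\mathbf r,\mathbf r';\tau).\tag{3.2}$$

Here $\tau$ is a sum of integration variables, $p\ge0$ counts the factors supplied by $\mathcal N$, and $\widetilde W$ is $v-W$ in imaginary time. Equation (3.2) is the pointwise product of the space-time method.

Working outwards evaluates every term by such products and by matrix multiplications. The inversion of $\mathcal L$ requires only the static dielectric matrix. For fixed $k$ and a fixed time grid the cost is therefore cubic in the basis size, although the number of terms and time integrals grows quickly with $k$. Replacing the integrals for the denominators by finite sums leaves $U^{(k)}$ Hermitian, so (a) and (b) remain exact.

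The first member of the sequence is simple. Define empty-occupied matrices $t_s$, and matrices $A$ and $B$, by

$$(t_s)_{ai}=\frac{(u_s)_{ai}}{\epsilon_a-\epsilon_i+\Omega_s},\qquad A=\sum_st_s^\dagger t_s,\qquad B=\sum_st_st_s^\dagger.$$

The recursion gives $(D_1)_s=-(t_s+t_s^\dagger)$ and $\langle D_2\rangle=B-A+\kappa+\kappa^\dagger$. The empty-occupied matrix $\kappa$ solves

$$(\epsilon_a-\epsilon_i)\kappa_{ai}+V_H[\langle D_2\rangle]_{ai}=\Big(V_{xc}-\Sigma_x[P]+\sum_s[u_s,t_s]\Big)_{ai}.\tag{3.3}$$

If $V_H$ is omitted, $P+\lambda\langle D_2\rangle$ is exactly the linearised density matrix of Refs. [8–10]. Our $\gamma_1$ is Eq. (2.11) with

$$U^{(1)}_\emptyset=P-Q+\lambda\left[\tfrac12(B-A)+\kappa+\kappa^\dagger\right],\qquad U^{(1)}_s=-g\,(t_s+t_s^\dagger).\tag{3.4}$$

A solvable example shows how the schemes differ. Take a two-electron atom with one $s$ orbital, proportional to $e^{-\alpha r}$, and one shell of $m=2\ell+1$ orbitals, proportional to $r^\ell e^{-\alpha r}Y_{\ell\mu}$, with $\ell$ odd. The electrons interact by the Coulomb force. We use the Hartree–Fock reference, so that $V_{xc}=\Sigma_x[P]$. The one-body term is chosen to put the $s$ level at $-\Delta/2$ and the shell at $+\Delta/2$.

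The exchange integral $K$ between the $s$ orbital and a shell orbital is proportional to $\alpha$. It can therefore be given any positive value for each $\ell$. There are $m$ RPA modes, with $\Omega^2=\Delta^2+4K\Delta$. By parity and rotational symmetry, mode $\mu$ connects only the $s$ orbital and shell orbital $\mu$, with matrix element $u_0$ given by $u_0^2=2K^2\Delta/\Omega$. The one-shot self-energy is

$$\Sigma_c(z)=\frac{m\,u_0^2}{z-\Delta/2-\Omega}\,P+\frac{u_0^2}{z+\Delta/2+\Omega}\,Q.\tag{3.5}$$

Put $x=\lambda u_0^2/(\Delta+\Omega)^2$ and $n(x)=\frac12[1-(1+4x)^{-1/2}]$. The three schemes give the following.

- **Dyson equation**, at fixed Hartree potential. It removes $n(mx)$ from the $s$ orbital and puts $n(x)$ into each shell orbital. The excess charge per spin is $3m(m-1)x^2+O(x^3)$.
- **Linearised equation**, with or without static relaxation. It gives occupations $1-mx$ and $x$. The density at the nucleus is negative once $mx>1$.
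- **Equation (2.11)**, with $k=1$. Here $\kappa=0$ and $M=(1+m^2x^2/4)P+(1+x^2/4)Q$. The occupations are $1-mb$ and

$$b=\frac{x}{(1+m^2x^2/4)(1+x^2/4)},\tag{3.6}$$

which are admissible for all $m$ and $x$.

The shell occupation (3.6) depends on $m$, although the shell block of Eq. (3.5) does not. Information beyond the self-energy has been used, and the next theorem shows that this is necessary.

Call a *self-energy rule* any prescription that assigns a density matrix to the matrices $h$ and $\lambda(\Sigma-V_{xc})$ of a one-shot calculation, covariantly under changes of orthonormal basis. This covers everything built from $G_0$ and $\Sigma-V_{xc}$ by products, inverses, traces, matrix functions and frequency integrals, including shifts and rescalings.

**Theorem 2.** *Suppose that a self-energy rule conserves charge, is size consistent and always gives $\rho(\mathbf r)\ge0$. Then it returns $\gamma=P$ for the atom above with $\ell=1$, for all positive $\Delta$, $K$ and $\lambda$. In particular, it is not correct to first order in $\lambda$.*

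*Proof.* Fix $\Delta$, $K$ and $\lambda$. The data (3.5) are invariant under all orthogonal transformations of the shell. By covariance, the rule gives a matrix with no elements between the $s$ orbital and the shell, and equal to a constant $b_\ell$ on the shell.

Now take two non-interacting atoms, with angular momenta $1$ and $\ell$. All $3+m$ empty orbitals have the same energy and the same self-energy. By covariance they receive the same occupation, and size consistency then gives $b_\ell=b_1$.

By conservation, the $s$ occupation of the second atom is $1-(2\ell+1)b_1$. It must be non-negative, because only the $s$ orbital contributes at the nucleus. As $\ell$ is arbitrary, $b_1\le0$. Far from the nucleus the shell dominates the density, so $b_1\ge0$. Hence $b_1=0$, whereas the self-consistent value is $x+O(\lambda^2)$. ∎

Table I compares the schemes.

**Table I.** Properties guaranteed for every system. The error is measured from the self-consistent density matrix, with Hartree relaxation included.

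| Scheme | Exact charge | $0\le\gamma\le1$ | Size consistent | Error |
|---|---|---|---|---|
| One-shot Dyson equation | no | yes | yes | $O(\lambda^2)$ |
| The same, rescaled [2] | yes | no | no | $O(\lambda^2)$ |
| Linearised [8–10] | yes | no | yes | $O(\lambda^2)$ |
| $\gamma_k$, Eq. (2.11) | yes | yes | yes | $O(\lambda^{k+1})$ |

## IV. Conclusion

The approximate charge conservation observed in Ref. [2] can be made exact for every insulator, together with the Pauli bounds and size consistency, in a calculation of fixed length. The order of agreement with self-consistent $GW$ can be raised at will. The price is that the screened interaction is used again after the self-energy has been formed, and Theorem 2 shows that some such additional input is unavoidable.

The three exact properties hold at the physical coupling. The convergence statement is perturbative, and we have not established that $\lambda=1$ lies within its range for silicon or germanium. It also measures the distance to self-consistent $GW$, not to the exact density. How much $\gamma_2$ gains in real materials is a question for numerical work.

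## V. Appendix

**Arrays as operators.** Let $\mathcal F$ be the space of finite sums of vectors $\phi\otimes|w\rangle$, where $\phi$ is an orbital and the words are orthonormal. Let $\iota\phi=\phi\otimes|\emptyset\rangle$. The operators $p_s$ and $e_s$ add the letter $s$ at the beginning and at the end of a word, respectively. Put

$$\xi_s=p_s+p_s^\dagger,\qquad \eta_s=e_s+e_s^\dagger.$$

From $[p_s,e_t]=0$ and $[p_s^\dagger,e_t]=\delta_{st}\iota\iota^\dagger$ we get $[\xi_s,\eta_t]=0$. For $w=s_1\dots s_n$ define

$$\Xi_w=\sum_{j=0}^np_{s_1}\cdots p_{s_j}\,p^\dagger_{s_{j+1}}\cdots p^\dagger_{s_n}.$$

Then $\Xi_\emptyset=1$, $\Xi_s=\xi_s$, $\Xi_w^\dagger=\Xi_{\bar w}$ and $\xi_s\Xi_{tw}=\Xi_{stw}+\delta_{st}\Xi_w$. The $\Xi_w$ therefore span the polynomials in the $\xi_s$.

We identify an array $a$ with the operator $\sum_wa_w\otimes\Xi_w$, so that $a\iota=\sum_wa_w\otimes|w\rangle$. Applying $a$ to $b\iota$ gives the product (2.4), which is thus associative. Every array commutes with every $\eta_s$.

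Products of the $\eta_s$ applied to the range of $\iota$ span $\mathcal F$, by induction on the word length. Hence:

(∗) An operator $O$ that commutes with all $\eta_s$ and satisfies $O\iota=0$ is zero.

**The solution for small $\lambda$.** Write $G=(i\omega-h-\sigma)^{-1}$. Here $\sigma(\omega)$ is a bounded continuous function with values in the symmetric matrices, and $\sigma(-\omega)=\sigma(\omega)^*$. For $\sup\|\sigma\|<E_g/4$, the matrix $\gamma$ depends analytically on $\sigma$. So does $G$, as an element of $L^p(d\omega)$ for any $p>1$. Equation (2.3) reads

$$\Phi(\sigma)\equiv\sigma-V_H[\gamma-P]=\lambda\left(\Sigma_x+\Sigma_c-V_{xc}\right).\tag{5.1}$$

The derivative $\Phi'(0)$ is the identity plus a map of finite rank. An element of its kernel is static and has the form $\sigma=V_H[X]$, where $X$ is off-diagonal with $X_{ai}=-\sigma_{ai}/(\epsilon_a-\epsilon_i)$. This means $\mathcal LX=0$, so $\sigma=0$. Thus $\Phi$ has an analytic inverse near zero.

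By the Cauchy–Schwarz inequality, $\Sigma_c$ is a bounded bilinear function of $G\in L^2$ and $W-v\in L^2$. The polarisability is a convolution of two Green's functions in $L^{4/3}\cap L^2$, so it lies in $L^2\cap L^\infty$ by Young's inequality. The dielectric matrix stays uniformly invertible for small $\sigma$. Hence the RPA interaction $W-v\in L^2$ is also analytic in $\sigma$.

Whether $W$ is fixed or updated, the map $\sigma\mapsto\Phi^{-1}[\lambda(\Sigma_x+\Sigma_c-V_{xc})]$ is therefore a contraction with constant $O(\lambda)$. We draw three conclusions.

1. There is a unique small solution, and it is analytic in $\lambda$. Equation (5.1) also determines a formal power series solution uniquely.
2. After $j$ cycles the distance to the solution is $O(\lambda^{j+1})$.
3. Changing a fixed $W$ by $\varepsilon$ in $L^2$ changes the $GW_0$ solution by $O(\lambda\varepsilon)$.

**Proof of the Proposition.** All identities here are identities of power series in $g$. Each order involves only finitely many words.

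We first check the blocks of Eq. (2.5) that the recursion did not impose. Suppose that $\Pi^2-\Pi$ vanishes below order $n$. Since it commutes with $\Pi$, its $n$-th coefficient commutes with $P$, and so vanishes by Eq. (2.6).

Next let $E$ be the commutator in Eq. (2.5), and suppose that it vanishes below order $n$. From $\Pi E+E\Pi=E$, its $n$-th coefficient is off-diagonal. That coefficient is also anti-Hermitian, so it vanishes by Eq. (2.7). Thus Eq. (2.5) holds.

Put $S=1-2\Pi$. Let $e_{sy}$ append the word $sy$, and define on $\mathcal F$

$$\Theta=\sum_{s,y}\Omega_s\,e_{sy}\,S\,e_{sy}^\dagger,\qquad \mathbf H=h+f+\Theta.\tag{5.2}$$

The operator $\Theta$ is Hermitian, with $\Theta\iota=0$ and $\Theta e_s=e_s(\Theta+\Omega_sS)$.

We claim that $\mathbf H$ commutes with $\Pi$. We have $[\Theta,\eta_s]=\Omega_s(e_sS-Se_s^\dagger)$. Using $[S,\eta_s]=0$ and $S^2=1$,

$$[[S,\Theta],\eta_s]=[S,[\Theta,\eta_s]]=\Omega_s(S\eta_sS-\eta_s)=0.$$

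So $[S,\mathbf H]$ commutes with every $\eta_s$. By (∗), it suffices to evaluate it on $\iota$.

In $\Theta S\iota$, the operator $\Theta$ removes a suffix $sy$ from a word of the right-hand factor $S$, applies $S$ to what is left, and restores the suffix. Summing over the position of $s$ gives

$$(\Theta S\iota)_w=\sum_{w=w'w''}\sum_q\Omega_{w''}\,S_{w'q}S_{\bar qw''}.$$

The same sum with weight $\Omega_{w'}+\Omega_{w''}$ equals $\Omega_w(S^2)_w=0$. We may therefore replace $\Omega_{w''}$ by $\frac12(\Omega_{w''}-\Omega_{w'})$. For any arrays $a$ and $b$,

$$\big(a\,(\mathcal Nb)-(\mathcal Na)\,b\big)_w=\sum_{w=w'w''}\sum_q(\Omega_{w''}-\Omega_{w'})\,a_{w'q}b_{\bar qw''}.\tag{5.3}$$

It follows that $\Theta S\iota=\frac12[S,\mathcal NS]\iota$. Since $\mathcal NS=-2\mathcal N\Pi$,

$$[S,\mathbf H]\iota=[S,\,h+f+\mathcal N\Pi]\iota=0,$$

which proves the claim.

Now define $G(z)=\iota^\dagger(z-\mathbf H)^{-1}\iota$. The space $\mathcal F$ is the orthogonal sum of the ranges of $\iota$ and of the $e_s$. Using $[\xi_r,e_t]=\delta_{rt}\iota\iota^\dagger$, the blocks of $\mathbf H$ are

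$$\iota^\dagger\mathbf H\iota=h+\langle f\rangle,\qquad e_s^\dagger\mathbf H\iota=g\,\iota u_s,\qquad e_s^\dagger\mathbf He_t=\delta_{st}(\mathbf H+\Omega_sS).$$

Eliminating the lower blocks and using $[\mathbf H,\Pi]=0$ gives

$$G^{-1}(z)=z-h-\langle f\rangle-g^2\sum_su_s\,\iota^\dagger\!\left[\frac{\Pi}{z+\Omega_s-\mathbf H}+\frac{1-\Pi}{z-\Omega_s-\mathbf H}\right]\!\iota\,u_s.\tag{5.4}$$

It remains to locate the poles. At $g=0$, the operator $\mathbf H$ is diagonal. Its eigenvalues are $\epsilon_i-\Omega_w<0$ on the range of $P$ and $\epsilon_a+\Omega_w>0$ on the range of $Q$. The operator $U\mathbf HU$ has the same zeroth order and commutes with $P$. Every order of

$$\Pi(z-\mathbf H)^{-1}=UP(z-U\mathbf HU)^{-1}U$$

therefore has poles only at negative energies, and the total residue is $UPU=\Pi$. Likewise $(1-\Pi)(z-\mathbf H)^{-1}$ has poles only at positive energies.

Hence $G^<=\iota^\dagger\Pi(z-\mathbf H)^{-1}\iota$ and $\gamma=\langle\Pi\rangle$, and Eq. (5.4) coincides with Eqs. (2.2) and (2.3). Conclusion 1 above completes the proof. ∎

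**Proof of Theorem 1(d).** For an array $a$ and $0\le j\le n$, let $a^{(n,j)}$ be the block matrix whose $(y,y')$ block is $a_{y\bar y'}$, where $|y|=j$ and $|y'|=n-j$. Define

$$|a|_n=\max_j\|a^{(n,j)}\|,\qquad\|a\|_*=\sum_n2^n|a|_n.$$

This norm is unchanged by taking adjoints, and $|u|_1=\|\sum_su_s^2\|^{1/2}$. We need three estimates.

*Products.* Consider the part of $ab$ that comes from lengths $n$ and $n'$ with $|q|=r$. It has length $L=n+n'-2r$. For $j\le n-r$, its $j$-th block matrix is $a^{(n,j)}(b^{(n',r)}\otimes1)$. The other values of $j$ follow by taking adjoints. This part is therefore bounded by $|a|_n|b|_{n'}$. Summing over $r$, with $\sum_r4^{-r}=\frac43$, gives

$$\|ab\|_*\le\tfrac43\|a\|_*\|b\|_*.$$

*Denominators.* In the time-integral form, division by $\epsilon_a-\epsilon_i+\Omega_w$ multiplies each block matrix on the left and right by diagonal matrices. At length $L$, the product of their norms is at most $e^{-\tau(E_g+L\Omega_{\min})}$. The division therefore has norm at most $(E_g+L\Omega_{\min})^{-1}$.

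*The term $[D,\mathcal ND]$.* The weight in Eq. (5.3) is a sum of $L$ terms $\pm\Omega_s$, one for each letter of $w$. Each acts as a diagonal matrix on the rows or the columns, so the weight costs a factor of at most $L\Omega_{\max}$. Together with the denominator, this is at most $\Omega_{\max}/\Omega_{\min}$.

For $w=\emptyset$ we use $\mathcal L^{-1}$ in place of the denominator. Inserting these estimates in Eqs. (2.6) and (2.7) shows that $\|D_n\|_*$ is at most the $n$-th Taylor coefficient of the solution $\zeta(g)$, with $\zeta(0)=0$, of

$$\zeta=c\left[(g+g^2)(1+\zeta)+(1+g^2)\zeta^2\right].$$

The constant $c$ depends only on the quantities listed in the theorem. By the implicit function theorem, $\zeta$ is analytic near $g=0$. The series for $\Pi$ therefore converges, as does the binomial series (2.9). Thus $\|U_n\|_*\le c_1g_0^{-n}$, where $c_1$ and $g_0>0$ depend only on $c$. We set $\lambda_0=g_0^2/4$.

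The difference $\langle UXU\rangle-\Lambda_k(X)$ consists of the terms $g^{n+n'}(U_n)_wX(U_{n'})_w^\dagger$ with $\max(n,n')+|w|>2k$. The support rule forces $n+n'\ge2k+2$ in these terms. For $\lambda\le\lambda_0$ the difference is thus at most $\delta\|X\|$, where

$$\delta=c_1^2\sum_{j\ge2k+2}(j+1)(g/g_0)^j\le4c_1^2(\lambda/\lambda_0)^{k+1}.$$

Now $\langle U^2\rangle=1$ and $\langle UPU\rangle=\gamma(\lambda)$. It follows that $\|M-1\|\le\delta$ and $\|Y-1\|\le\delta$, and that $\Lambda_k$ has norm at most $1+\delta$. Removing the four factors $Y$ one at a time gives

$$\|T(X)-\langle UXU\rangle\|\le\delta(5+4\delta)\|X\|.$$

Taking $X=1$ bounds $\|R\|$ by $\delta(5+4\delta)$. Taking $X=P$ then gives

$$\|\gamma_k-\gamma(\lambda)\|\le2\delta(5+4\delta).$$

Since $\delta\le4c_1^2$, this is Eq. (3.1). ∎

**Proof of the Corollary.** We show by induction that, after each cycle, $G$ is a block of the resolvent of a finite real symmetric matrix. That matrix consists of $h$, the pole positions of $\Sigma_c$ on the diagonal, and a remainder of norm $O(g)$. For small $\lambda$, the poles of $G$ are therefore bounded and bounded away from zero, and their residues are positive and sum to one.

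The polarisability is then a finite sum over transitions with positive weights. The squared RPA frequencies are the eigenvalues of the diagonal matrix of squared transition energies plus a bounded positive matrix. Hence $W$ has the form (2.1), with $\Omega_{\min}^{-1}$, $\Omega_{\max}$ and $\|\sum_su_s^2\|$ bounded as $\lambda\to0$. By Eq. (2.2), the next $\Sigma_c$ again has positive residues and poles bounded away from zero, which continues the induction.

Theorem 1 therefore applies to the $W$ obtained after $k-1$ cycles, with constants independent of $\lambda$. It places $\gamma_k$ within $O(\lambda^{k+1})$ of the $GW_0$ density matrix for this $W$. By conclusion 2, this $W$ is within $O(\lambda^k)$ of the self-consistent interaction. By conclusion 3, the corresponding density matrices differ by $O(\lambda^{k+1})$. ∎
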